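\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Ld}{\mathbb{L}^2}
\newcommand{\M}{\mathcal{M}_T}
\newcommand{\B}{\mathcal{B}}
\newcommand{\pen}{\operatorname{pen}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cls}{\mathcal{L}_{H,P}^{\eta,\rho}}

\title{Adaptive estimation for Hawkes processes;\\ a short proof via isolated points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the oracle inequality of Reynaud-Bouret and Schbath for penalized projection estimators of a Hawkes process. The empirical norm attached to the least-squares contrast is bounded from below, path by path and on the whole parameter space, by counting isolated points. Chebyshev's inequality for two real sums then replaces the spectral computations and the concentration of the Gram matrix. The simpler argument also gives a stronger result. The penalty needs one logarithmic factor instead of two, the finest partition may have $T/(\log T)^3$ intervals instead of $\sqrt T/(\log T)^3$, and there is no remainder involving the number of models. As a consequence, adaptation holds, up to a logarithm, for every H\"older regularity in $(0,1]$.

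\medskip\noindent
\emph{AMS subject classifications.} Primary 62G05, 62G20; secondary 60G55.

\noindent
\emph{Key words.} Hawkes process, model selection, oracle inequalities, adaptive estimation, cluster representation.
\end{abstract}

\section{Introduction}\label{sec1}

When events are recorded along a line, such as genes on a strand of DNA, one often wants to know at which distances one event makes another more likely. The self-exciting process of Hawkes \cite{Ha} turns this question into the estimation of a function. It is the point process $N$ with intensity
\begin{equation}\label{intensity}
\lambda(t)=\nu+\int_{-\infty}^{t^-}h(t-u)\,dN_u ,
\end{equation}
where $\nu>0$ is the rate of spontaneous events and $h(x)\ge0$ measures the effect of an event at distance $x$.

Reynaud-Bouret and Schbath \cite{RBS} estimated $(\nu,h)$ by penalized least squares over piecewise constant functions. Their main theorem is a nonasymptotic oracle inequality. Its main difficulty is that the contrast comes with a random quadratic form $D_T^2$, which must be compared with the $\Ld$-norm. They first make this comparison for the expectation of $D_T^2$, by means of the Bartlett spectrum. They then control the deviations of each entry of the Gram matrix, with the concentration inequalities that Reynaud-Bouret and Roy \cite{RBR} obtained by coupling. This second step restricts the dimension to about $\sqrt T$. The noise is handled model by model with a $\chi^2$-type inequality from \cite{RB}.

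Later work has simplified some of these steps. Hansen, Reynaud-Bouret and Rivoirard \cite{HRR}, who study the Lasso, only need to control the noise one coordinate at a time, and we borrow this idea. Their treatment of the Gram matrix still goes through its expectation and through deviation inequalities obtained by coupling, a scheme that remains in use \cite{DK}. In the Bayesian literature, Donnet, Rivoirard and Rousseau \cite{DRR} bounded the expected distance between two intensities from below by keeping only windows that contain at most one point. Related arguments appear in \cite{SRR,RRS}, and Duverger and Rousseau \cite{DR} use this device to prove an equivalence of norms in expectation.

Our starting point is that, for the quadratic form $D_T^2$, this device requires no expectation at all. A point with enough empty space around it displays a complete copy of the candidate function, so its contribution to $D_T^2$ is explicit and does not depend on its position. One count of such points therefore bounds $D_T^2$ from below for all candidates simultaneously. We have not found this pathwise form in the literature. What remains to be proved is a weak law of large numbers for real variables, in which the dimension plays no role. The proof uses two classical facts, recalled in Section~\ref{sec2}, and no result of \cite{RBS,RBR,RB,HRR}.

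Section~\ref{sec2} sets up the notation and Section~\ref{sec3} states the oracle inequality. Section~\ref{sec4} draws its minimax consequences. The proof is contained in Sections~\ref{sec5} and~\ref{sec6}.

\section{Framework}\label{sec2}

The setting is that of \cite{RBS}. The function $h$ vanishes outside a known interval $(0,A]$ and $p=\int h<1$. The process $N$ is the stationary solution of (\ref{intensity}) with finite mean intensity, and it is observed on $[-A,T]$. The parameter $s=(\nu,h)$ lies in the space $\Ld$ of pairs $f=(\mu,g)$ such that $g$ vanishes outside $(0,A]$ and
\[
\|f\|^2=\mu^2+\int_0^Ag(x)^2\,dx<\infty .
\]
For such an $f$, put
\[
\Psi_f(t)=\mu+\int_{[t-A,t)}g(t-u)\,dN_u,\qquad
D_T^2(f)=\frac1T\int_0^T\Psi_f(t)^2\,dt ,
\]
so that $\lambda=\Psi_s$. The least-squares contrast is
\[
\gamma_T(f)=D_T^2(f)-\frac2T\int_0^T\Psi_f(t)\,dN_t .
\]

\subsection{Penalized projection estimator}

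A model $m$ is a set of $|m|$ disjoint subintervals $(x,y]$ of $(0,A]$. The space $S_m$ consists of the pairs $(\mu,g)$ in which $g$ is a linear combination of the indicators $\one_I$, $I\in m$. We write $s_m$ for the orthogonal projection of $s$ on $S_m$, and $\hat s_m$ for a minimizer of $\gamma_T$ on $S_m$. Given a family $\M$ of models and a function $\pen:\M\to\mathbb R_+$, the penalized projection estimator is
\[
\tilde s=\hat s_{\hat m},\qquad
\hat m\in\mathop{\arg\min}_{m\in\M}\,[\gamma_T(\hat s_m)+\pen(m)] .
\]
Ties may be broken by any measurable rule. On the event where we analyze $\tilde s$, the form $D_T^2$ is positive definite, so each $\hat s_m$ exists and is unique.

\subsection{Strategies}

Let $\Gamma$ be a regular partition of $(0,A]$, that is, a partition into intervals of equal length. An interval is \emph{written on} $\Gamma$ if its endpoints are endpoints of intervals of $\Gamma$, and a model is written on $\Gamma$ if all its intervals are. Three families from \cite{RBS} will serve as examples. The \emph{Nested} strategy uses the dyadic regular partitions written on a dyadic $\Gamma$. The \emph{Irregular} strategy uses all partitions written on $\Gamma$. The \emph{Islands} strategy uses all subsets of $\Gamma$. Each family also contains the empty model.

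\subsection{Two classical facts}

\emph{Cluster representation} \cite{HO}. The process $N$ can be constructed as follows. Ancestors form a Poisson process of rate $\nu$ on $\mathbb R$. Independently of everything else, each individual located at $u$ has children according to a Poisson process of intensity $h(\cdot-u)$. Then $N$ consists of the ancestors and all their descendants.

\smallskip\noindent
\emph{Exponential supermartingale} \cite[Chapter VI, Theorem T2]{Br}. If $U$ is a predictable process whose paths are bounded on $[0,T]$, then
\begin{equation}\label{expo}
\E\exp\Big(\int_0^TU_t\,dN_t-\int_0^T(e^{U_t}-1)\lambda(t)\,dt\Big)\le1 .
\end{equation}

\section{Main results}\label{sec3}

Fix $H>0$, $\eta>\rho>0$ and $0<P<1$, and let
\[
\cls=\Big\{(\mu,g)\in\Ld:\ \rho\le\mu\le\eta,\ \ 0\le g\le H,\ \ \int_0^Ag\le P\Big\}.
\]
The clipped estimator $\bar s$ is obtained from $\tilde s$ by truncating its first component to $[\rho,\eta]$ and the values of its second component to $[0,H]$. The symbol $\lozenge$ stands for a positive constant that depends only on $\eta,\rho,P,A,H$ and may differ at each occurrence.

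\begin{Th}\label{main}
There exists $\kappa>0$, depending only on $\eta,\rho,P,A,H$, with the following property. Let $s\in\cls$ and $T\ge e$. Suppose that the models of $\M$ are written on a regular partition $\Gamma$ with
\begin{equation}\label{grid}
|\Gamma|\le\frac{T}{(\log T)^3},
\end{equation}
and that
\begin{equation}\label{pen}
\pen(m)\ge\kappa\,(|m|+1)\frac{\log T}{T}\qquad\text{for all }m\in\M .
\end{equation}
Then
\[
\E\|\bar s-s\|^2\le\lozenge\inf_{m\in\M}\big[\|s-s_m\|^2+\pen(m)\big].
\]
\end{Th}

Since $\sqrt T\le T$ and $Q(\log T)^2\ge\log T$ when $T\ge e$ and $Q>1$, the main theorem of \cite{RBS} is a special case.

\begin{Cor}[Theorem 1 of \cite{RBS}]\label{cor}
Let $s\in\cls$, $T\ge e$ and $Q>1$. Suppose that the models of $\M$ are written on a regular partition $\Gamma$ with $|\Gamma|\le\sqrt T/(\log T)^3$, and take $\pen(m)=\kappa Q(|m|+1)(\log T)^2/T$. Then
\[
\E\|\bar s-s\|^2\le\lozenge\inf_{m\in\M}\Big[\|s-s_m\|^2+Q(|m|+1)\frac{(\log T)^2}{T}\Big].
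\]
\end{Cor}

The bound in \cite{RBS} has an additional term $\lozenge\,\#\{\M\}/T^Q$, which we do not need. There, $Q$ is fixed in advance and is not displayed in front of the variance term. The constant must nevertheless depend on it: if $T$ is fixed and $Q\to\infty$, the empty model is eventually selected whenever it is available, whatever $h$ is. The range $1<T<e$, which \cite{RBS} does not formally exclude, is trivial for fixed $Q$, because the loss of $\bar s$ is bounded while $\#\{\M\}/T^Q\ge e^{-Q}$.

Applied to a family with a single model, Theorem~\ref{main} also gives the risk bound of \cite[Proposition~1]{RBS} for $T\geq e$, under the weaker condition (\ref{grid}).

\section{Minimax properties}\label{sec4}

In this section $s\in\cls$ and the penalty is given by equality in (\ref{pen}). The lower bounds of \cite{RBS} are quoted only for comparison.

\subsection{H\"olderian functions}

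Use the Nested strategy with the finest dyadic $\Gamma$ that satisfies (\ref{grid}). Suppose that $|h(x)-h(y)|\le L|x-y|^a$ on $(0,A]$ for some $a\in(0,1]$. A regular partition $m$ then has $\|s-s_m\|^2\le AL^2(A/|m|)^{2a}$. For $T$ large enough, depending on $a$, the family contains a partition with $|m|$ within a factor 2 of $(T/\log T)^{1/(2a+1)}$. Theorem~\ref{main} gives
\[
\E\|\bar s-s\|^2\le C\Big(\frac{\log T}{T}\Big)^{2a/(2a+1)},
\]
where $C$ depends only on $\eta,\rho,P,A,H,L,a$. This is within a logarithmic factor of the lower bound of order $T^{-2a/(2a+1)}$ in \cite[Proposition~3]{RBS}. The upper bound in \cite{RBS} required $a>1/2$ and had $(\log T)^2$ in place of $\log T$.

\subsection{Irregular and Islands sets}

Use either of these two strategies, and suppose that $s\in S_m$ for some $m\in\M$ with $|m|=D\ge1$. Theorem~\ref{main} gives $\E\|\bar s-s\|^2\le\lozenge D\log T/T$ for every $\Gamma$ satisfying (\ref{grid}), whereas the remainder term led \cite{RBS} to take $|\Gamma|\le\log_2T$. For $D$ larger than a constant and $|\Gamma|\ge4D$, the lower bound of \cite[Proposition~4]{RBS} is
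\[
\lozenge D\min\Big(\frac{\log(|\Gamma|/D)}{T},\frac{A}{|\Gamma|}\Big).
\]
The two bounds have the same order, logarithm included, when $|\Gamma|/D\ge T^\varepsilon$ for a fixed $\varepsilon>0$.

\section{Technical results}\label{sec5}

\subsection{Oracle inequality in probability}

For $k\in\mathbb Z$, define a block $B_k$ and its extension $J_k$ to the left by
\[
B_k=[2kA,(2k+2)A),\qquad J_k=[(2k-1)A,(2k+2)A).
\]
Let $X_k=1+N(J_k)$. Let $Y_k=1$ if $N$ has exactly one point in $J_k$ and this point lies in the middle third $[2kA,(2k+1)A)$, and let $Y_k=0$ otherwise. Given $c_1,c_2,c_3>0$ and $n=\lfloor T/(2A)\rfloor$, consider the event
\[
\B=\Big\{\sum_{k=0}^{n-1}Y_k\ge c_1T,\quad
\sum_{k=0}^{n}X_k^3\le c_2T,\quad
\max_{0\le k\le n}X_k\le c_3\log T\Big\}.
\]

\begin{Th}\label{proba}
There exist $r,R,\kappa>0$, depending only on $c_1,c_2,c_3,\eta,H,A$, such that the following holds under the assumptions of Theorem~\ref{main}, with this $\kappa$ in (\ref{pen}). There is an event $\Omega$ with $\P(\Omega^c)\le4/T$ such that, on $\B\cap\Omega$ and for all $m\in\M$,
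\[
\|\tilde s-s\|^2\le\Big(1+\frac{2R^2}{r^2}\Big)\|s-s_m\|^2+\frac4{r^2}\pen(m).
\]
\end{Th}

\subsection{Control of $\B$}

\begin{Prop}\label{control}
One can choose $c_1,c_2,c_3$, depending only on $\eta,\rho,P,A$, so that $\P(\B^c)\le\lozenge/T$ for all $s\in\cls$ and $T\ge e$.
\end{Prop}

\begin{remark}
The event $\B$ involves neither $\Gamma$ nor $\M$. Condition (\ref{grid}) will only be used to control the noise.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $c_1,c_2,c_3$ from Proposition~\ref{control} and $\kappa$ from Theorem~\ref{proba}. Since $s\in\cls$, clipping gives $\|\bar s-s\|\le\|\tilde s-s\|$ and $\|\bar s-s\|^2\le\eta^2+AH^2$. Use the first bound on $\B\cap\Omega$ and the second on its complement. For every $m\in\M$, we get
\[
\E\|\bar s-s\|^2\le\lozenge\big[\|s-s_m\|^2+\pen(m)\big]+\frac{\lozenge}{T}.
\]
Finally, $1/T\le\pen(m)/\kappa$ by (\ref{pen}).
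\end{proof}

\section{Proofs of the technical results}\label{sec6}

\subsection{Contrast and norm}

The following deterministic lemma is the key to the proof.

\begin{Lemma}\label{path}
For every realization of $N$, every $k$ and every $f\in\Ld$,
\[
\frac{Y_k}{2+1/A}\,\|f\|^2\le\int_{B_k}\Psi_f(t)^2\,dt\le(1+2A)\,X_k^2\,\|f\|^2 .
\]
\end{Lemma}

\begin{proof}
Let $f=(\mu,g)$. For $t\in B_k$ we have $[t-A,t)\subset J_k$, so $\Psi_f(t)=\mu+\sum_ug(t-u)$, where $u$ runs over the points of $N$ in $J_k$. By the triangle and Cauchy--Schwarz inequalities,
\[
\int_{B_k}\Psi_f^2\le\big(\sqrt{2A}\,|\mu|+N(J_k)\|g\|_{L^2}\big)^2\le\big(2A+N(J_k)^2\big)\|f\|^2 ,
\]
which gives the upper bound.

If $Y_k=1$, the sum has a single term $g(t-u)$, and $(u,u+A]\subset B_k$. On the rest of $B_k$, which has length $A$, the function $\Psi_f$ equals $\mu$. Hence
\[
\int_{B_k}\Psi_f^2=A\mu^2+\int_0^A(\mu+g)^2 .
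\]
Since $g^2\le2(\mu+g)^2+2\mu^2$, we have
\[
\|f\|^2\le(1+2A)\mu^2+2\int_0^A(\mu+g)^2\le(2+1/A)\int_{B_k}\Psi_f^2 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{proba}}

Set $r^2=c_1/(2+1/A)$ and $R^2=(1+2A)c_2$. The interval $[0,T]$ contains $B_0,\dots,B_{n-1}$ and is covered by $B_0,\dots,B_n$. Moreover, $\lambda\le(\eta+H)X_k$ on $B_k$. Summing Lemma~\ref{path} over $k$ shows that, on $\B$ and for all $f\in\Ld$,
\begin{equation}\label{norms}
r^2\|f\|^2\le D_T^2(f)\le R^2\|f\|^2,\qquad
\int_0^T\Psi_f^2\,\lambda\,dt\le(\eta+H)R^2\,T\,\|f\|^2 .
\end{equation}

\emph{1. The noise, coordinate by coordinate.} Consider the linear form
\[
\xi_T(f)=\frac1T\int_0^T\Psi_f(t)\,\big(dN_t-\lambda(t)\,dt\big).
\]
Let $\Phi$ be the set of unit vectors $\pm(1,0)$ and $\pm(0,\one_I/\sqrt{\ell(I)})$, where $I$ is any interval written on $\Gamma$ and $\ell(I)\ge A/|\Gamma|$ is its length. This set has $2+|\Gamma|(|\Gamma|+1)\le4T^2$ elements. Put $\tau=\sqrt{\log T/T}$. Apply (\ref{expo}) to $U=\tau\Psi_\varphi$, followed by Markov's inequality and a union bound. We obtain an event $\Omega$ with $\P(\Omega^c)\le4T^2\,T^{-3}$ on which, for all $\varphi\in\Phi$,
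\begin{equation}\label{chernoff}
\tau T\,\xi_T(\varphi)\le3\log T+\int_0^T\big(e^{\tau\Psi_\varphi}-1-\tau\Psi_\varphi\big)\lambda\,dt .
\end{equation}
On $\B$, for $t\in[0,T]$, condition (\ref{grid}) gives
\[
|\tau\Psi_\varphi(t)|\le\tau\,(1+A^{-1/2})\sqrt{|\Gamma|}\;c_3\log T\le b:=c_3(1+A^{-1/2}).
\]
Since $e^x-1-x\le e^bx^2$ for $|x|\le b$, the second part of (\ref{norms}) bounds the integral in (\ref{chernoff}) by $e^b(\eta+H)R^2\log T$. Recalling that $\Phi=-\Phi$ and $\log T=\tau^2T$, we conclude that, on $\B\cap\Omega$,
\begin{equation}\label{noise}
\max_{\varphi\in\Phi}|\xi_T(\varphi)|\le K\tau,\qquad K:=3+e^b(\eta+H)R^2 .
\end{equation}

\emph{2. Comparison of the models.} This step is standard in model selection \cite{BM}. Set $\kappa=8K^2/r^2$, work on $\B\cap\Omega$, and fix $m\in\M$. We have
\[
\gamma_T(f)=D_T^2(f-s)-D_T^2(s)-2\xi_T(f)
\quad\text{and}\quad
\gamma_T(\tilde s)+\pen(\hat m)\le\gamma_T(s_m)+\pen(m).
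\]
Together with (\ref{norms}), these give
\begin{equation}\label{basic}
r^2\|\tilde s-s\|^2\le R^2\|s_m-s\|^2+2\xi_T(\tilde s-s_m)+\pen(m)-\pen(\hat m).
\end{equation}
The intervals of $m$ and $\hat m$ have at most $2(|m|+|\hat m|)$ endpoints in all. The second component of $\tilde s-s_m$ is constant between consecutive endpoints and vanishes outside the extreme ones. So $\tilde s-s_m$ is a linear combination of at most $q=2(|m|+|\hat m|)+1$ orthonormal elements of $\Phi$. By (\ref{noise}) and the Cauchy--Schwarz inequality,
\begin{align*}
2\xi_T(\tilde s-s_m)
&\le2K\tau\sqrt q\,\big(\|\tilde s-s\|+\|s_m-s\|\big)\\
&\le\frac{r^2}2\|\tilde s-s\|^2+\frac{r^2}2\|s_m-s\|^2+\frac{4K^2}{r^2}\tau^2q .
\end{align*}
The last term equals $\kappa\tau^2q/2$, which is at most $\pen(m)+\pen(\hat m)$ by (\ref{pen}). Substituting into (\ref{basic}) yields
\[
\frac{r^2}2\|\tilde s-s\|^2\le\Big(R^2+\frac{r^2}2\Big)\|s_m-s\|^2+2\pen(m),
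\]
which is the claim.\qed

\subsection{Proof of Proposition~\ref{control}}

We only need some moments of the stationary sequences $(X_k)$ and $(Y_k)$. Let $\theta=P-1-\log P$, which is positive. The constants in this subsection do not depend on $H$.

\begin{Lemma}\label{moments}
If $s\in\cls$, then
\begin{enumerate}
\item[\rm(i)] $\E e^{\theta X_0/2}\le\lozenge$;
\item[\rm(ii)] $\E Y_0\ge\lozenge$;
\item[\rm(iii)] $\operatorname{Var}(Z_0+\dots+Z_{l-1})\le\lozenge\,l$ for all $l\ge1$, both for $Z_k=Y_k$ and for $Z_k=X_k^3$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In the cluster representation, let $N^j$ consist of the ancestors in $B_j$ and all their descendants, and let $W_j$ be its number of points. Then $N=\sum_{j\in\mathbb Z}N^j$. The $N^j$ are independent and have the same law up to translation.

We start with the usual Galton--Watson bound for $W_0$ (compare \cite{RBR}). Let $G_i$ be the size of one family up to generation $i$. Each individual has a Poisson number of children with mean $p\le P$, so
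\[
\E e^{\theta G_0}=e^\theta\le1/P,\qquad
\E e^{\theta G_{i+1}}=\exp\big(\theta+p(\E e^{\theta G_i}-1)\big).
\]
Since $\exp(\theta+P(1/P-1))=1/P$, induction gives $\E e^{\theta G_i}\le1/P$ for all $i$. By monotone convergence, the same bound holds for the whole family. The number of ancestors in $B_0$ is Poisson with mean $2A\nu$, hence
\begin{equation}\label{tail}
\E e^{\theta W_0}\le e^{2A\eta(1/P-1)},\qquad \P(W_0\ge d)\le\lozenge e^{-\theta d}\quad(d\ge0).
\end{equation}

A child lies to the right of its parent, at distance at most $A$, and a line of descent in $N^j$ has at most $W_j-1$ steps. So $N^j$ is contained in $[2jA,(2j+1+W_j)A)$. In particular, $N^j$ misses $J_k$ if $j>k$. If $d\ge1$ and $N^{k-d}$ meets $J_k$, then $W_{k-d}\ge2d-1\ge d$. Thus
\begin{equation}\label{reach}
N^j(J_k)=0\quad\text{unless}\quad j\le k\ \text{ and }\ W_j\ge k-j .
\end{equation}

(i) By (\ref{reach}), $X_0\le1+\sum_{d\ge0}W_{-d}\one_{\{W_{-d}\ge d\}}$. Independence and (\ref{tail}) give
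\[
\E e^{\theta X_0/2}\le e^{\theta/2}\prod_{d\ge0}\big(1+e^{-\theta d/2}\,\E e^{\theta W_0}\big)\le\lozenge .
\]

(ii) By (\ref{reach}), $Y_0=1$ as soon as $N^0$ consists of one childless ancestor located in $[0,A)$ and $W_{-d}<d$ for all $d\ge1$. Hence
\[
\E Y_0\ge\nu A\,e^{-2\nu A-p}\prod_{d\ge1}\P(W_0<d).
\]
The prefactor is at least $\rho Ae^{-2\eta A-1}$. Each factor of the product is at least $\P(W_0=0)\ge e^{-2\eta A}$, and also at least $1-\lozenge e^{-\theta d}$. The product is therefore bounded below by a positive constant.

(iii) For $k\ge1$, let $Z_k'$ be defined like $Z_k$, with $N^1+\dots+N^k$ in place of $N$. It is independent of $Z_0$, which is a function of $(N^j)_{j\le0}$. Both $Z_k$ and $Z_k'$ lie in $[0,X_k^3]$. By (\ref{reach}), they coincide outside the event $F_k=\bigcup_{d\ge k}\{W_{k-d}\ge d\}$, and $\P(F_k)\le\lozenge e^{-\theta k}$ by (\ref{tail}). H\"older's inequality and (i) give
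\[
|\operatorname{Cov}(Z_0,Z_k)|=|\operatorname{Cov}(Z_0,Z_k-Z_k')|
\le(\E X_0^6)^{1/2}(\E X_0^{12})^{1/4}\,\P(F_k)^{1/4}\le\lozenge e^{-\theta k/4}.
\]
These bounds are summable and $\operatorname{Var}Z_0\le\lozenge$, so (iii) follows by stationarity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{control}]
By Lemma~\ref{moments}, there are $y,z>0$, depending only on $\eta,\rho,P,A$, such that $\E Y_0\ge y$ and $\E X_0^3\le z$. Take
\[
c_1=\frac{y}{8A},\qquad c_2=\frac{2z}{A},\qquad c_3=\frac4\theta .
\]
If $T<2A$, then $\P(\B^c)\le2A/T$ trivially. Otherwise $n\ge T/(4A)$ and $n+1\le T/A$, so
\[
\E\sum_{k=0}^{n-1}Y_k\ge2c_1T,\qquad \E\sum_{k=0}^{n}X_k^3\le\frac{c_2T}2 .
\]
By (iii) and Chebyshev's inequality, each of the first two conditions in $\B$ fails with probability at most $\lozenge/T$. By (i) and Markov's inequality, the third fails with probability at most $(n+1)\lozenge T^{-2}\le\lozenge/T$.
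\end{proof}

\section{Conclusion}\label{sec7}

The oracle inequality of \cite{RBS} follows from a pathwise comparison of norms, a second-moment computation and one exponential martingale. Because the comparison of norms holds on all of $\Ld$, the restriction to dimensions below $\sqrt T$ disappears.

The method has two limitations. First, isolated points are rare when $\nu A$ is large, so our $r^2$ is exponentially small in $\eta A$, while the corresponding constant in \cite{RBS} is only polynomially small. This does not affect the theorem, whose constants are unspecified, but in practice the penalty still has to be calibrated from the data. Second, Proposition~\ref{control} relies on the cluster representation, and hence on $h\ge0$, as assumed in the original theorem. Lemma~\ref{path} holds for any configuration of points, so it may also be useful for processes with self-inhibition.

\begin{thebibliography}{99}

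\bibitem{BM} \textsc{Birg\'e, L.} and \textsc{Massart, P.} (2001). Gaussian model selection. \emph{J. Eur. Math. Soc.} \textbf{3} 203--268.

\bibitem{Br} \textsc{Br\'emaud, P.} (1981). \emph{Point Processes and Queues: Martingale Dynamics}. Springer, New York.

\bibitem{DK} \textsc{Davis, L.} and \textsc{Kresin, C.} (2026). Optimal estimating equations for compact-memory Hawkes processes. arXiv:2606.22730.

\bibitem{DRR} \textsc{Donnet, S.}, \textsc{Rivoirard, V.} and \textsc{Rousseau, J.} (2020). Nonparametric Bayesian estimation for multivariate Hawkes processes. \emph{Ann. Statist.} \textbf{48} 2698--2727.

\bibitem{DR} \textsc{Duverger, M.} and \textsc{Rousseau, J.} (2026). The Bernstein--von Mises theorem and efficiency for semiparametric inference in multivariate Hawkes processes. arXiv:2603.23655.

\bibitem{HRR} \textsc{Hansen, N. R.}, \textsc{Reynaud-Bouret, P.} and \textsc{Rivoirard, V.} (2015). Lasso and probabilistic inequalities for multivariate point processes. \emph{Bernoulli} \textbf{21} 83--143.

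\bibitem{Ha} \textsc{Hawkes, A. G.} (1971). Spectra of some self-exciting and mutually exciting point processes. \emph{Biometrika} \textbf{58} 83--90.

\bibitem{HO} \textsc{Hawkes, A. G.} and \textsc{Oakes, D.} (1974). A cluster process representation of a self-exciting process. \emph{J. Appl. Probab.} \textbf{11} 493--503.

\bibitem{RB} \textsc{Reynaud-Bouret, P.} (2006). Compensator and exponential inequalities for some suprema of counting processes. \emph{Statist. Probab. Lett.} \textbf{76} 1514--1521.

\bibitem{RBR} \textsc{Reynaud-Bouret, P.} and \textsc{Roy, E.} (2006). Some non asymptotic tail estimates for Hawkes processes. \emph{Bull. Belg. Math. Soc. Simon Stevin} \textbf{13} 883--896.

\bibitem{RBS} \textsc{Reynaud-Bouret, P.} and \textsc{Schbath, S.} (2010). Adaptive estimation for Hawkes processes; application to genome analysis. \emph{Ann. Statist.} \textbf{38} 2781--2822.

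\bibitem{RRS} \textsc{Rousseau, J.}, \textsc{Rivoirard, V.} and \textsc{Sulem, D.} (2025). Estimation in linear high dimensional Hawkes processes: a Bayesian approach. arXiv:2510.24182.

\bibitem{SRR} \textsc{Sulem, D.}, \textsc{Rivoirard, V.} and \textsc{Rousseau, J.} (2024). Bayesian estimation of nonlinear Hawkes processes. \emph{Bernoulli} \textbf{30} 1257--1286.

\end{thebibliography}

\end{document}
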